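\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cnn}{\C^{n\times n}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\sym}{sym_*}
\DeclareMathOperator{\skw}{skew_*}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\re}{Re}
\newcommand{\pf}{\noindent{\sc proof}. }
\newcommand{\eop}{\hfill$\square$\medskip}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}

\title{The minimization of matrix logarithms with a sharp remainder:\\
majorization for the unitary polar factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
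\maketitle

\begin{abstract}
Let $Z=U_pH$ be the polar decomposition of an invertible matrix $Z\in\Cnn$. Lankeit, Neff and
Nakatsukasa proved that $\norm{\sym\Log(Q^*Z)}\ge\norm{\log H}$ for all unitary $Q$, all
logarithms and all unitarily invariant norms. We prove the companion inequality
\[
 \norm{\skw\Log(Q^*Z)}\ge\norm{\log(Q^*U_p)}
\]
in the same generality. It adds a sharp remainder to their minimization theorem; for example,
\[
 \norm{\Log(Q^*Z)}_F^2\ge\norm{\log H}_F^2+\norm{\log(Q^*U_p)}_F^2 .
\]
We also determine, for each norm and each $Z$, whether $U_p$ is the only minimizer of
$\norm{\Log(Q^*Z)}$, and we compute the minimum for rectangular $Z$. The main tool is a new
counterpart of the Bernstein--Cohen inequality: for Hermitian $A$ and $B$, the unitary polar
factor of $\exp(A+iB)$ equals $\exp(iC)$ for a Hermitian $C$ majorized by $B$.
\end{abstract}

\noindent{\bf Keywords:} polar decomposition, matrix logarithm, skew-Hermitian part,
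majorization, unitarily invariant norm, stability, uniqueness

\section{Introduction}
For a complex number $x=a+ib$, the exponential turns the Cartesian form into the polar form,
$e^x=e^{ib}e^a$. The real part determines the modulus and the imaginary part determines the
argument. For a matrix $X=A+iB$ with Hermitian $A$ and $B$, the polar decomposition
\begin{equation}\label{eq:polarexp}
 \exp X=UH,\qquad U\text{ unitary},\quad H\text{ positive definite},
\end{equation}
is not so simple, since each factor depends on both $A$ and $B$. One half of the scalar picture
is known to survive as an inequality: by Cohen's extension \cite{Cohen} of a trace inequality of
Bernstein \cite{Bernstein}, $\log H$ is majorized by $A$. This paper supplies the other half and
applies it to a nearness problem.

Let $Z=U_pH$ be invertible. Fan and Hoffman \cite{FanHoffman} showed that $U_p$ minimizes
$\norm{Q^*Z-I}$ over $Q\in\U(n)$ in every unitarily invariant norm. Motivated by strain measures
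in nonlinear elasticity, Neff, Nakatsukasa and Fischle \cite{NNF} replaced $Q^*Z-I$ by an
arbitrary logarithm of $Q^*Z$. They showed that $U_p$ remains optimal for the spectral norm, and
for the Frobenius norm if $n\le3$. Lankeit, Neff and Nakatsukasa \cite{LNN} removed both
restrictions: for every $n$, every unitarily invariant norm and all $\mu>0$, $\mu_c\ge0$,
\begin{equation}\label{eq:LNN}
\begin{aligned}
 \min_{Q\in\U(n)}\norm{\Log(Q^*Z)}&=\norm{\log H},\\
 \min_{Q\in\U(n)}\bigl(\mu\norm{\sym\Log(Q^*Z)}+\mu_c\norm{\skw\Log(Q^*Z)}\bigr)&=\mu\norm{\log H}.
\end{aligned}
\end{equation}
Later, Neff, Eidel and Martin \cite{NEM} used this property to compute the geodesic distance from
a deformation gradient to $\mathrm{SO}(n)$, and the sum of squared logarithms inequality behind
\cite{NNF} was established in all dimensions \cite{BNST}. These results identify the minimum, but
they do not bound from below the cost of choosing $Q\ne U_p$. In the proof of \eqref{eq:LNN} the
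skew-Hermitian part is estimated by zero.

We show that, for every $Q\in\U(n)$ and every logarithm,
\begin{equation}\label{eq:intro1}
 \mu\norm{\sym\Log(Q^*Z)}+\mu_c\norm{\skw\Log(Q^*Z)}\;\ge\;\mu\norm{\log H}+\mu_c\norm{\log(Q^*U_p)}
\end{equation}
in all unitarily invariant norms, and that
\begin{equation}\label{eq:intro2}
 \norm{\Log(Q^*Z)}_F^2\;\ge\;\norm{\log H}_F^2+\norm{\log(Q^*U_p)}_F^2 ,
\end{equation}
with analogues for the Schatten norms (Theorem~\ref{thm:main}). For every $Z$ and every prescribed
spectrum of $Q^*U_p$, equality is attained in both \eqref{eq:intro1} and \eqref{eq:intro2}. The
remainders do not depend on the dimension or on the condition number of $Z$.

We also settle uniqueness in the first problem of \eqref{eq:LNN}. It is shown in \cite{LNN} that
only $U_p$ is a minimizer for all unitarily invariant norms \emph{simultaneously}, and that
uniqueness can fail for individual Ky Fan norms. Theorem~\ref{thm:unique} gives a necessary and
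sufficient condition for each single norm and each $Z$.

Inequalities \eqref{eq:intro1} and \eqref{eq:intro2} come from Theorem~\ref{thm:major}: in
\eqref{eq:polarexp}, $U=\exp(iC)$ with $C$ majorized by $B$, however large $A$ and $B$ are. To our
knowledge this has not been observed before. The closest results we know are of two kinds. Horn
and Steinberg \cite{HornSteinberg} compare the eigenvalue arguments of a matrix with those of its
unitary polar factor; see \cite{WCKQ} for the related phases of sectorial matrices. Ando and Hiai
\cite{AndoHiai} proved that the logarithm of the geometric mean $e^{A+B}\#e^{-A+B}$ is majorized
by $B$. If $B$ is replaced by $iB$ in the formula $P\#P'=P(P^{-1}P')^{1/2}$, this mean becomes $U$,
so our theorem is formally an imaginary version of theirs. Their proof concerns positive definite
matrices and is not used here. Instead, we differentiate the polar factors of $\exp(tX)$ and show
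that the angular velocity of the unitary factor is an average of matrices unitarily similar
to~$B$.

Section~\ref{sec:prelim} contains this computation and the facts on majorization that we need.
Section~\ref{sec:min} treats the minimization, uniqueness and rectangular matrices. The appendix
shows in which respects the results cannot be improved.

\emph{Notation}. We write $\sym X=\frac12(X+X^*)$, $\skw X=\frac12(X-X^*)$, $|X|=(X^*X)^{1/2}$ and
$[X,Y]=XY-YX$. The vectors $\sigma(X)$ of singular values and, for Hermitian $A$, $\lambda(A)$ of
eigenvalues are in decreasing order. A norm without subscript is an arbitrary unitarily invariant
norm. The Schatten norms are $\norm{X}_{S_q}=(\sum_j\sigma_j(X)^q)^{1/q}$, and
$\norm\cdot_F=\norm\cdot_{S_2}$. As in \cite{LNN}, $\Log Z$ stands for any solution of $\exp X=Z$,
minima are also taken over all these solutions, and $\log$ is the principal logarithm. For a
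unitary $R$ we define $\log R$ by taking the arguments of the eigenvalues in $(-\pi,\pi]$.

\section{Preliminaries}\label{sec:prelim}
\subsection{Majorization}
For $x,y\in\R^n$, the relation $x\prec_wy$ means that for each $k$ the sum of the $k$ largest
entries of $x$ is at most the corresponding sum for $y$. If the total sums also agree, we write
$x\prec y$. For Hermitian matrices, $C\prec B$ means $\lambda(C)\prec\lambda(B)$. We use the
following standard facts; see \cite[Ch.~II--IV]{Bhatia} and \cite{MOA}.
\begin{itemize}
\item[(M1)] The sets $\{x:x\prec y\}$ and $\{C=C^*:C\prec B\}$ are compact and convex.
\item[(M2)] A vector $x$ is the diagonal of the Hermitian matrix $B$ in some orthonormal basis if
and only if $x\prec\lambda(B)$ (Schur, Horn).
\item[(M3)] $\norm{Y}\le\norm{X}$ holds for all unitarily invariant norms if and only if
$\sigma(Y)\prec_w\sigma(X)$ (Ky Fan). Moreover, $C\prec B$ implies $\norm C\le\norm B$.
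\item[(M4)] If $x\prec_wy$, there is $u$ with $x\le u$ entrywise and $u\prec y$ \cite[5.A.9]{MOA}.
\end{itemize}

\subsection{Logarithms of unitary matrices}
Reducing a real number modulo $2\pi$ to $(-\pi,\pi]$ does not increase its modulus. Hence
\begin{equation}\label{eq:principal}
 \norm{\log\exp(iC)}\le\norm{C}\qquad\text{for Hermitian }C .
\end{equation}
The next lemma passes from the velocity of a unitary path to its endpoint. Statements of this kind
are known, see \cite{Thompson,ALV}, and following eigenvalue arguments along a path is a standard
method, see \cite{ChauLam}. We prove the form that we need.

\begin{Lemma}\label{lem:path}
Let $U\colon\R\to\U(n)$ be real analytic with $U(0)=I$, and define the Hermitian matrix $K(t)$ by
$\dot U=iUK$. If $K(t)\prec B$ for all $t\in[0,1]$, then $U(1)=\exp(iC)$ for some Hermitian
$C\prec B$.
\end{Lemma}
\pf Given $t_0$, choose a branch of the logarithm that is holomorphic near the spectrum of
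$U(t_0)$. Near $t_0$ this gives $U(t)=\exp(iG(t))$ with $G$ Hermitian and real analytic. By
Rellich's theorem \cite[Ch.~II, \S6]{Kato}, $G$ has real analytic eigenvalues and a real analytic
orthonormal basis of eigenvectors near $t_0$. By compactness, $[0,1]$ splits into finitely many
closed intervals, on each of which
\[
 U(t)v_j(t)=e^{i\theta_j(t)}v_j(t),\qquad j=1,\dots,n,
\]
with analytic real $\theta_j$ and an analytic orthonormal basis $v_j$. Proceeding from left to
right, we renumber the eigenpairs and add multiples of $2\pi$ so that
$\theta=(\theta_1,\dots,\theta_n)$ is continuous on $[0,1]$ and $\theta(0)=0$.

On each interval we differentiate $e^{i\theta_j}=v_j^*Uv_j$. The terms containing $\dot v_j$ add up
to $e^{i\theta_j}\frac{d}{dt}(v_j^*v_j)=0$, and we obtain $\dot\theta_j=v_j^*Kv_j$. By (M2),
$\dot\theta(t)\prec\lambda(K(t))\prec\lambda(B)$. By (M1),
$\theta(1)=\int_0^1\dot\theta\,dt\prec\lambda(B)$. Take $C=\sum_j\theta_j(1)v_j(1)v_j(1)^*$.\eop

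\subsection{The polar factors of a one-parameter group}
Fix $X=A+iB$ with Hermitian $A,B$, and write
\begin{equation}\label{eq:flow}
 \exp(tX)=U(t)H(t),\qquad L(t)=\log H(t),\qquad \dot U=iUK .
\end{equation}
These functions are real analytic on $\R$, because $H(t)$ is the square root of the positive
definite matrix $\exp(tX)^*\exp(tX)$. We have $U(0)=I$ and $L(0)=0$.

We need two continuous, strictly positive probability densities on $\R$,
\[
 \rho_1(s)=\frac{\pi}{4\cosh^2(\pi s/2)},\qquad \rho_2(s)=\frac{2s}{\sinh(\pi s)} .
\]
By \cite[3.982.1]{GR} and Fourier inversion,
\begin{equation}\label{eq:fourier}
 \int_\R e^{isx}\rho_1(s)\,ds=\frac{x}{\sinh x},\qquad
 \int_\R e^{isx}\rho_2(s)\,ds=\frac1{\cosh^2(x/2)} .
\end{equation}

\begin{Lemma}\label{lem:key}
In the setting \eqref{eq:flow}, for every $t$,
\begin{align}
 K&=\int_\R H^{is}\,\frac{B+U^*BU}{2}\,H^{-is}\,\rho_2(s)\,ds,\label{eq:K}\\
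 \dot L&=\int_\R H^{is}\,U^*AU\,H^{-is}\,\rho_1(s)\,ds.\label{eq:L}
\end{align}
\end{Lemma}
\pf Fix $t$ and use an orthonormal basis in which $H=\diag(h_1,\dots,h_n)$. Put $\ell_j=\log h_j$,
$Y=\exp(tX)$ and $M=U^*\dot Y$, and write $\widetilde N=U^*NU$ for any matrix $N$. From $Y=UH$ we
get $M=iKH+\dot H$, so
\begin{equation}\label{eq:sylvester}
 (M-M^*)_{jk}=i(h_j+h_k)K_{jk}.
\end{equation}
Since $\dot Y=YX=XY$, we also have two further expressions for $M$:
\[
 M=HX=\widetilde XH .
\]
Thus $X+\widetilde X=H^{-1}M+MH^{-1}$. Subtracting the adjoint of this equation and inserting
\eqref{eq:sylvester} gives
\[
 2i(B+\widetilde B)_{jk}=\Bigl(\frac1{h_j}+\frac1{h_k}\Bigr)(M-M^*)_{jk}
 =i\,\frac{(h_j+h_k)^2}{h_jh_k}\,K_{jk},
\]
that is,
\[
 K_{jk}=\frac{1}{\cosh^2\bigl((\ell_j-\ell_k)/2\bigr)}\,\Bigl(\frac{B+\widetilde B}{2}\Bigr)_{jk}.
\]
As $(H^{is}NH^{-is})_{jk}=e^{is(\ell_j-\ell_k)}N_{jk}$, formula \eqref{eq:K} follows from
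\eqref{eq:fourier}.

Next, $H^2=Y^*Y$ has derivative $Y^*(X^*+X)Y=2H\widetilde AH$. The divided difference formula for
the derivative of a matrix function \cite[Thm.~V.3.3]{Bhatia}, applied to $L=\frac12\log H^2$,
yields
\[
 \dot L_{jk}=\frac{\ell_j-\ell_k}{h_j^2-h_k^2}\,2h_jh_k\,\widetilde A_{jk}
 =\frac{\ell_j-\ell_k}{\sinh(\ell_j-\ell_k)}\,\widetilde A_{jk},
\]
where the factor in front of $\widetilde A_{jk}$ is $1$ if $h_j=h_k$. This is \eqref{eq:L}.\eop

Equation \eqref{eq:sylvester} is the usual Sylvester equation for the derivative of the polar
factor, cf.\ \cite{KenneyLaub}. The entrywise form of \eqref{eq:L} is the known rate of the
logarithmic strain \cite{Hoger}. Writing Schur multipliers as Fourier averages is a technique of
Kosaki \cite{Kosaki} and of Bhatia and Parthasarathy \cite{BP}. The new point is \eqref{eq:K}:
because $X$ commutes with $\exp(tX)$, the Hermitian part $A$ can be eliminated from the formula
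for $K$.

\section{The minimization}\label{sec:min}
\subsection{Preparation}
We first compare the polar factors of a single exponential with the two parts of its exponent.

\begin{Theorem}\label{thm:major}
Let $X=A+iB\in\Cnn$ with Hermitian $A,B$, and let $\exp X=UH$ be the polar decomposition. Then
\[
 \log H\prec A\qquad\text{and}\qquad U=\exp(iC)\quad\text{for some Hermitian }C\prec B .
\]
Consequently, for every unitarily invariant norm,
\begin{equation}\label{eq:two}
 \norm{\log H}\le\norm{\sym X},\qquad \norm{\log U}\le\norm{\skw X}.
\end{equation}
\end{Theorem}
\pf By \eqref{eq:K}, $K(t)$ is an average of matrices unitarily similar to $B$. Hence
$K(t)\prec B$ by (M1), and Lemma~\ref{lem:path} provides $C$. Integrating \eqref{eq:L} gives
\begin{equation}\label{eq:Lint}
 \log H=\int_0^1\!\!\int_\R V(t,s)^*A\,V(t,s)\,\rho_1(s)\,ds\,dt,\qquad
 V(t,s):=U(t)H(t)^{-is}\in\U(n),
\end{equation}
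so $\log H\prec A$ by (M1). Finally, \eqref{eq:two} follows from (M3) and
\eqref{eq:principal}.\eop

The statement about $H$ is Cohen's \cite{Cohen}, in the form used in \cite{LNN}. We have reproved
it because the representation \eqref{eq:Lint} will decide the cases of equality. For that purpose
we note that $K(0)=B$ and $\dot L(0)=A$ by Lemma~\ref{lem:key}, so
\begin{equation}\label{eq:V0}
 V(0,s)=I,\qquad \partial_tV(0,s)=i(B-sA).
\end{equation}
For real $X$ and $n=3$, the second inequality in \eqref{eq:two} says that the rotation angle of the
orthogonal polar factor of $\exp X$ is at most the length of the axial vector of $\skw X$.

\subsection{Main result: the remainder}
Let $Z=U_pH$, let $Q\in\U(n)$, and let $X$ be any logarithm of $Q^*Z$. The polar decomposition of
$\exp X$ is then $(Q^*U_p)H$, and Theorem~\ref{thm:major} gives
\begin{equation}\label{eq:twoQ}
 \norm{\sym X}\ge\norm{\log H},\qquad \norm{\skw X}\ge\norm{\log(Q^*U_p)}.
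\end{equation}
This proves \eqref{eq:intro1}.

To estimate $X$ itself we use two inequalities valid for all $Y,W\in\Cnn$. The first is due to
McCarthy \cite{McCarthy} and the second to Ball, Carlen and Lieb \cite{BCL}:
\begin{align*}
 \tfrac12\bigl(\norm{Y+W}_{S_q}^q+\norm{Y-W}_{S_q}^q\bigr)&\ge\norm Y_{S_q}^q+\norm W_{S_q}^q,
 &&2\le q<\infty,\\
 \Bigl(\tfrac12\bigl(\norm{Y+W}_{S_q}^q+\norm{Y-W}_{S_q}^q\bigr)\Bigr)^{2/q}
 &\ge\norm Y_{S_q}^2+(q-1)\norm W_{S_q}^2,&&1\le q\le2 .
\end{align*}
Take $Y=\sym X$ and $W=\skw X$, as in \cite{BK}. Then $Y+W=X$ and $Y-W=X^*$ have the same norm, so
the left-hand sides are $\norm X_{S_q}^q$ and $\norm X_{S_q}^2$. The right-hand sides are bounded
below by means of \eqref{eq:twoQ}.

To see that the bounds are attained, let $R\in\U(n)$ be arbitrary. Choose a unitary $R_0$ that has
the eigenvalues of $R$ and is diagonal in an orthonormal eigenbasis of $H$, and put $Q=U_pR_0^*$.
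Then $Q^*U_p=R_0$, and $X=\log H+\log R_0$ is a logarithm of $Q^*Z=R_0H$ with $\sym X=\log H$ and
$\skw X=\log R_0$. So both inequalities in \eqref{eq:twoQ} are equalities.

These steps establish the main theorem.

\begin{Theorem}\label{thm:main}
Let $Z\in\Cnn$ be invertible with polar decomposition $Z=U_pH$. Statements {\rm(i)} and {\rm(ii)}
hold for every $Q\in\U(n)$ and every logarithm of $Q^*Z$.
\begin{itemize}
\item[\rm(i)] For every unitarily invariant norm and all $\mu,\mu_c\ge0$,
\[
 \mu\norm{\sym\Log(Q^*Z)}+\mu_c\norm{\skw\Log(Q^*Z)}\ge\mu\norm{\log H}+\mu_c\norm{\log(Q^*U_p)}.
\]
\item[\rm(ii)] For the Schatten norms,
\begin{align*}
 \norm{\Log(Q^*Z)}_{S_q}^q&\ge\norm{\log H}_{S_q}^q+\norm{\log(Q^*U_p)}_{S_q}^q,&&2\le q<\infty,\\
 \norm{\Log(Q^*Z)}_{S_q}^2&\ge\norm{\log H}_{S_q}^2+(q-1)\norm{\log(Q^*U_p)}_{S_q}^2,&&1\le q\le2 .
\end{align*}
\item[\rm(iii)] For $R\in\U(n)$, let $\mathcal Q_R$ be the set of all $Q\in\U(n)$ such that $Q^*U_p$
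is unitarily similar to $R$. Then
\begin{align*}
 \min_{Q\in\mathcal Q_R}\bigl(\mu\norm{\sym\Log(Q^*Z)}+\mu_c\norm{\skw\Log(Q^*Z)}\bigr)
 &=\mu\norm{\log H}+\mu_c\norm{\log R},\\
 \min_{Q\in\mathcal Q_R}\norm{\Log(Q^*Z)}_F^2&=\norm{\log H}_F^2+\norm{\log R}_F^2 .
\end{align*}
\end{itemize}
\end{Theorem}

Dropping the remainder in (i) and using $\norm{\sym X}\le\norm X$ returns \eqref{eq:LNN}. Since
$|e^{i\theta}-1|\le|\theta|$, we have $\norm{Q-U_p}\le\norm{\log(Q^*U_p)}$. Hence near-minimizers
are close to $U_p$, uniformly in $Z$ and $n$; for instance,
\[
 \norm{Q-U_p}_F^2\le\norm{\Log(Q^*Z)}_F^2-\norm{\log H}_F^2 .
\]

Equality holds in \eqref{eq:intro2} exactly when the logarithm $X=A+iB$ is normal and
$\sigma_1(B)\le\pi$. Indeed, equality requires $\norm{\log H}_F=\norm A_F$. By \eqref{eq:Lint}, strict
convexity and continuity, this forces $V(t,s)^*AV(t,s)=A$ for all $t\in[0,1]$ and $s\in\R$. Then
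$[A,B]=0$ by \eqref{eq:V0}; compare So's equality case for Bernstein's inequality \cite{So}. For
normal $X$ the polar factors are $\exp(iB)$ and $\exp A$, and
$\norm{\log\exp(iB)}_F=\norm B_F$ if and only if $\sigma_1(B)\le\pi$.

\subsection{Uniqueness}
Fix a unitarily invariant norm. We call $Q$ a \emph{minimizer} if some logarithm $X$ of $Q^*Z$
satisfies $\norm X=\norm{\log H}$. For a strictly convex norm, uniqueness follows easily from
\eqref{eq:LNN}, because $\norm X=\norm{\sym X}$ then forces $X=X^*$. This argument fails for the
trace norm: the matrix
\begin{equation}\label{eq:Xb}
 X_b=\begin{pmatrix}1&b\\-b&-1\end{pmatrix},\qquad 0<b<1,
\end{equation}
has singular values $1\pm b$, so $\norm{X_b}_{S_1}=\norm{\sym X_b}_{S_1}$. Nor does
Theorem~\ref{thm:main}(ii) help, since its remainder vanishes at $q=1$. Yet uniqueness does hold for
the trace norm, and every other norm can be reduced to this case.

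\begin{Lemma}\label{lem:trace}
Let $\exp X=UH$ be the polar decomposition. If $\norm X_{S_1}=\norm{\log H}_{S_1}$, then $X$ is
Hermitian.
\end{Lemma}
\pf Write $X=A+iB$. Choose a Hermitian unitary $S$ with $S\log H=|\log H|$, and put
$W(t,s)=V(t,s)\,S\,V(t,s)^*$ with $V$ from \eqref{eq:Lint}. Each $W(t,s)$ is Hermitian and unitary,
so $\tr(WA)=\re\tr(WX)\le\norm X_{S_1}$. By \eqref{eq:Lint},
\[
 \norm X_{S_1}=\tr(S\log H)=\int_0^1\!\!\int_\R\re\tr\bigl(W(t,s)X\bigr)\rho_1(s)\,ds\,dt .
\]
Since $\rho_1>0$ and the integrand is continuous, $\re\tr(WX)=\norm{WX}_{S_1}$ for all $t\in[0,1]$
and $s\in\R$. A matrix whose trace has real part equal to its trace norm is positive semidefinite,
as one sees from its singular value decomposition. Therefore
\begin{equation}\label{eq:WX}
 W(t,s)X=|X|\qquad\text{for all }t\in[0,1],\ s\in\R .
\end{equation}
At $t=0$ this reads $SX=|X|$, so $X=S|X|$ and $X^*=|X|S$.

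Differentiating \eqref{eq:WX} at $t=0$ and using \eqref{eq:V0}, we find $[B-sA,S]X=0$ for every $s$.
Hence $[A,S]X=[B,S]X=0$, and thus $[X^*,S]X=0$. This means
\[
 X^*|X|=X^*SX=SX^*X=S|X|^2=X|X| .
\]
Multiplying by $S$ from the right gives $(X^*)^2=XX^*$, and taking adjoints gives $X^2=XX^*$.
Consequently
\[
 \norm{X-X^*}_F^2=\tr\bigl(XX^*+X^*X-X^2-(X^*)^2\bigr)=0 .\tag*{$\square$}
\]

\begin{Theorem}\label{thm:unique}
Let $Z=U_pH\in\Cnn$ be invertible, let $a_1\ge\dots\ge a_n\ge0$ be the singular values of $\log H$,
and fix a unitarily invariant norm. Then $U_p$ is the only minimizer of $\norm{\Log(Q^*Z)}$ if and
only if
\begin{equation}\label{eq:criterion}
 \norm{\diag(a_1,\dots,a_{n-1},a_n+\varepsilon)}>\norm{\diag(a_1,\dots,a_n)}
 \qquad\text{for every }\varepsilon>0 .
\end{equation}
If \eqref{eq:criterion} fails, there is a continuum of minimizers.
\end{Theorem}
\pf Write $\phi(x)=\norm{\diag x}$ and $a=(a_1,\dots,a_n)$, and let $e_j$ be the standard unit
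vectors. Assume \eqref{eq:criterion}, and let $\exp X=Q^*Z$ with $\norm X=\norm{\log H}$. By
\eqref{eq:twoQ}, $X$ dominates $\log H$ in all unitarily invariant norms, so $a\prec_w\sigma(X)$. By
(M4) there is $u$ with $a\le u\prec\sigma(X)$.

Suppose that $u\ne a$. Then $u\ge a+\varepsilon e_j$ for some $j$ and some $\varepsilon>0$. Since
$a_j\ge a_n$, we have $a+\varepsilon e_n\prec a+\varepsilon e_j$. By (M3) and \eqref{eq:criterion},
\[
 \norm X\ge\phi(u)\ge\phi(a+\varepsilon e_j)\ge\phi(a+\varepsilon e_n)>\phi(a)=\norm{\log H},
\]
a contradiction. Hence $a=u\prec\sigma(X)$, and in particular
$\norm X_{S_1}=\norm{\log H}_{S_1}$. By Lemma~\ref{lem:trace}, $X$ is Hermitian. Thus $Q^*Z$ is
positive definite, which means $Q=U_p$.

Conversely, suppose that $\phi(a+\varepsilon e_n)\le\phi(a)$ for some $\varepsilon>0$. Let $v$ be a
unit eigenvector of $\log H$ whose eigenvalue has modulus $a_n$. For
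$0<\theta<\min\{\varepsilon,\pi\}$ put
\[
 X_\theta=\log H+i\theta vv^*,\qquad Q_\theta=U_p\exp(-i\theta vv^*).
\]
Then $\exp X_\theta=Q_\theta^*Z$. The singular values of $X_\theta$ are $a_1,\dots,a_{n-1}$ and
$(a_n^2+\theta^2)^{1/2}\le a_n+\varepsilon$. So $\norm{X_\theta}\le\phi(a)$, and the distinct matrices
$Q_\theta$ are all minimizers.\eop

Checking \eqref{eq:criterion} in particular cases gives the following.

\begin{Corollary}
\begin{itemize}
\item[\rm(a)] For each Schatten norm with $1\le q<\infty$, including the trace norm, $U_p$ is the only
minimizer for every $Z$.
\item[\rm(b)] For the Ky Fan norm $\sigma_1+\dots+\sigma_k$, $U_p$ is the only minimizer if and only if
$a_k=a_n$.
\item[\rm(c)] $U_p$ is the only minimizer in each unitarily invariant norm if and only if $a_1=a_n$.
This includes all $Z\in\C^{2\times2}$ with $|\det Z|=1$.
\end{itemize}
\end{Corollary}
\pf Part (a) is immediate. For (b) with $k<n$, replacing $a_n$ by $a_n+\varepsilon$ increases the norm
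exactly when $a_n+\varepsilon>a_k$; the case $k=n$ is contained in (a). In (c), necessity is (b) with
$k=1$. If $a_1=a_n$, then $a+\frac\varepsilon n(1,\dots,1)\prec a+\varepsilon e_n$, and
\eqref{eq:criterion} follows from (M3) and homogeneity.\eop

\subsection{Rectangular $Z$}
An example in \cite{LNN} shows that the polar factor of a rectangular matrix need not be optimal.
The true minimum follows by combining \eqref{eq:LNN} with a theorem of Fan and Pall \cite{FanPall}.
That theorem says that a Hermitian $m\times m$ matrix $P$ has a compression $Q^*PQ$, $Q^*Q=I_n$, with
eigenvalues $\beta_1\ge\dots\ge\beta_n$ if and only if
$\lambda_j(P)\ge\beta_j\ge\lambda_{j+m-n}(P)$ for all $j$.

\begin{Proposition}
Let $Z\in\C^{m\times n}$ have rank $n$ and singular values $\sigma_1\ge\dots\ge\sigma_n$, and put
$\sigma_j=0$ for $j>n$. Let $\tau_j$ be the point of $[\sigma_{j+m-n},\sigma_j]$ nearest to $1$. Then,
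for every unitarily invariant norm,
\[
 \min_Q\norm{\Log(Q^*Z)}=\min_Q\norm{\sym\Log(Q^*Z)}=\norm{\diag(\log\tau_1,\dots,\log\tau_n)},
\]
where $Q$ ranges over the $m\times n$ matrices with $Q^*Q=I_n$ and $Q^*Z$ invertible.
\end{Proposition}
\pf Apply the Fan--Pall theorem to $P=ZZ^*$. It shows that
$\sigma_j(Q^*Z)\in[\sigma_{j+m-n},\sigma_j]$, so $|\log\sigma_j(Q^*Z)|\ge|\log\tau_j|$. The lower bound
now follows from \eqref{eq:two}. The numbers $\tau_j=\min\{\sigma_j,\max\{1,\sigma_{j+m-n}\}\}$ are
positive and nonincreasing, so the same theorem provides $Q_0$ such that $Q_0^*Z$ has singular values
$\tau_j$. Let $W$ be the unitary polar factor of $Q_0^*Z$. For $Q=Q_0W$, the matrix $Q^*Z$ is positive
definite with eigenvalues $\tau_j$, and its principal logarithm attains the bound.\eop

\section{Appendix}
\subsection{The majorization is the only constraint}
Fix $B$ and let $A$ vary. By Theorem~\ref{thm:major}, the unitary polar factor of $\exp(A+iB)$ has the
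spectrum of $\exp(iC)$ for some $C\prec B$. Conversely, every such spectrum is approached.

\begin{Proposition}
Let $B,C$ be Hermitian with $C\prec B$. There is a Hermitian $D$ such that, as $\tau\to\infty$, the
unitary polar factor of $\exp(\tau D+iB)$ converges to a matrix unitarily similar to $\exp(iC)$.
\end{Proposition}
\pf By (M2), choose an orthonormal basis in which the diagonal of $B$ is $c=\lambda(C)$, and let
$D=\diag(1,2,\dots,n)$. The eigenvalues of $D$ are simple, so perturbation theory
\cite[Ch.~II]{Kato} applied to $D+iB/\tau$ gives, for large $\tau$,
\[
 \tau D+iB=e^{N}\Lambda e^{-N},\qquad N=O(\tau^{-1}),\qquad
 \Lambda=\tau D+i\diag(c)+O(\tau^{-1}),
\]
with $\Lambda$ diagonal. The unitary polar factor of $e^\Lambda$ tends to $\exp(i\diag(c))$.

Now consider $Y(t)=e^{tN}e^\Lambda e^{-tN}=U(t)H(t)$, with $\dot U=iUK$. Here
$M=U^*\dot Y=\widetilde NH-HN$, where $\widetilde N=U^*NU$. Equation \eqref{eq:sylvester} holds for any
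smooth path of invertible matrices. In an eigenbasis of $H$ it gives
\[
 |K_{jk}|\le|N_{jk}|+|N_{kj}|+|\widetilde N_{jk}|+|\widetilde N_{kj}| .
\]
Hence $\norm{U(1)-U(0)}_F\le4\norm N_F\to0$. Since $Y(0)=e^\Lambda$ and $Y(1)=\exp(\tau D+iB)$, the claim
follows.\eop

\subsection{Limits of the inequalities}
{\bf Remark 1:} The constants in Theorem~\ref{thm:main}(ii) are best possible. For $q\ge2$ take $Z=I$
and the logarithm $\log Q^*$. For $1\le q\le2$ take $Q=I$ and $Z=\exp(\tau X_b)$, with $X_b$ from
\eqref{eq:Xb}. As $\tau\to0$ we have $\tau^{-1}\log H\to\sym X_b$ and $\tau^{-1}\log U_p\to\skw X_b$. If
the inequality held with a constant $\gamma$ in place of $q-1$, we would obtain
\[
 1+\gamma b^2\le\Bigl(\frac{(1+b)^q+(1-b)^q}{2}\Bigr)^{2/q}=1+(q-1)b^2+O(b^4),
\]
and so $\gamma\le q-1$.

\medskip\noindent
{\bf Remark 2:} The two inequalities in \eqref{eq:two} cannot be merged into
$\norm{\log H+\log U}\le\norm X$ for all unitarily invariant norms. Let $A=\diag(1,-1)$,
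$F=\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr)$, $H=\exp A$ and
$U=-\exp(i\varepsilon F)$ with small $\varepsilon>0$. Then $X=i\pi I+\log(\exp(i\varepsilon F)H)$ is a
logarithm of $UH$, and $\log U=-i(\pi-\varepsilon)F$. As $\varepsilon\to0$,
\[
 \sigma_1(X)\to\sqrt{1+\pi^2},\qquad \sigma_1(\log H+\log U)\to\sigma_1(A-i\pi F)=1+\pi .
\]

\medskip\noindent
{\bf Remark 3:} Cohen's bound on $H$ extends to time-dependent generators, because the proof of
\eqref{eq:L} uses only $\dot Y=XY$. The bound on $U$ does not. If $A_1,A_2$ are Hermitian and do not
commute, then $\exp(A_1)\exp(A_2)$ is reached from $I$ along a path whose generator is Hermitian at all
times. This product is not Hermitian, so its unitary polar factor differs from $I$.

\end{document}
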